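# A short construction of an ω-mad family whose Mathias forcing adds a dominating real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurichi and Zdomskyy proved that $\mathfrak p=\operatorname{cov}(\mathcal N)=\mathfrak c$ yields an $\omega$-mad, hence Cohen-indestructible, family whose Mathias forcing adds a dominating real. We give a short elementary proof from the weaker hypothesis $\mathfrak b=\operatorname{cov}(\mathcal N)=\mathfrak c$, with an explicit formula for the dominating real. We also derive their companion theorem on the Laver model, in its strengthened Hurewicz form, from a theorem of Dow on splitting families.

## 1. Introduction

For an almost disjoint family $\mathcal A$ on a countably infinite set, let $\mathcal I(\mathcal A)$ consist of the sets almost covered by finitely many members of $\mathcal A$. Let $\mathcal F(\mathcal A)$ consist of their complements. Sets outside $\mathcal I(\mathcal A)$ are called *$\mathcal A$-positive*.

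An infinite almost disjoint family $\mathcal A$ is *$\omega$-mad* if, for any $\mathcal A$-positive sets $X_0,X_1,\dots$, some $A\in\mathcal A$ has infinite intersection with every $X_n$. Taking constant sequences shows that such a family is maximal.

The Mathias forcing $\mathbb M_{\mathcal F}$ of a filter $\mathcal F$ on $\omega$ consists of the pairs $(a,F)$ with $a$ finite, $F\in\mathcal F$ and $\max a<\min F$. The order is given by $(a',F')\le(a,F)$ if $a\subseteq a'\subseteq a\cup F$ and $F'\subseteq F$. The generic set, the union of the first coordinates, is almost contained in every member of $\mathcal F$.

We use the standard cardinal characteristics [2]. Null sets are taken in $2^\omega$ with the coin-tossing measure.

### Previous results

Brendle [3] constructed under CH a mad family $\mathcal A$ such that $\mathbb M_{\mathcal F(\mathcal A)}$ adds a dominating real. ZFC examples were given by Guzmán, Hrušák and Martínez-Celis [7] and by Chodounský, Repovš and Zdomskyy [5]. Those ZFC examples are destroyed by any forcing that adds a real.

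Aurichi and Zdomskyy [1, Theorem 1.1] obtained a Cohen-indestructible, in fact $\omega$-mad, example from $\mathfrak p=\operatorname{cov}(\mathcal N)=\mathfrak c$. Their theorem is restated with the same hypothesis in [10], and I know of no other proof of it.

### What is new

**Theorem A.** *Assume $\mathfrak b=\operatorname{cov}(\mathcal N)=\mathfrak c$. Then there is an $\omega$-mad, Cohen-indestructible family $\mathcal A$ such that $\mathbb M_{\mathcal F(\mathcal A)}$ adds a dominating real.*

Since $\mathfrak p\le\mathfrak b$, this contains [1, Theorem 1.1]. The hypothesis is strictly weaker. An $\omega_2$-step finite support iteration of random and Hechler forcing over a model of CH satisfies it and has $\mathfrak p=\mathfrak s=\omega_1$ [8].

The proof in [1] maintains five inductive conditions. One of them concerns all finite unions of the sets chosen so far, and preserving it takes pseudointersections and a three-case analysis [1, Claim 2.1]. The dominating real is then obtained from the characterization in [5] by the Menger property.

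We work on the binary tree and ask each set separately to be *thin*. Finite unions then need no attention, and the case analysis is replaced by choosing strings whose lengths at least double. The dominating real is read directly from the generic set, so no covering property or characterization theorem is needed. Beyond the definitions, the proof uses only the Borel–Cantelli lemma and the elementary inequality $\mathfrak b\le\mathfrak a$ [2].

The use of $\operatorname{cov}(\mathcal N)$ to avoid earlier sets comes from [1]. The use of $\mathfrak b$ is the standard one for constructing $\omega$-mad families. Building a mad family inside a prescribed ideal is also a familiar device; see, for example, [4].

Section 2 is the entire proof of Theorem A. Section 3, which is independent of it, treats the second theorem of [1].

## 2. Proof of Theorem A

We work on $T=2^{<\omega}$, identified with $\omega$ by listing it level by level. Let $T_m$ be the set of strings of length $m$. For $A\subseteq T$, put $L(A)=\{|s|:s\in A\}$.

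Call an infinite set $A\subseteq T$ **thin** if it has at most one string of each length and $L(A)$ has asymptotic density zero.

**Lemma.** *Let $\mathcal B$ be an almost disjoint family of thin sets with $|\mathcal B|<\min\{\mathfrak b,\operatorname{cov}(\mathcal N)\}$. Each of the following tasks can be accomplished by a thin set $A$ almost disjoint from all members of $\mathcal B$.*

*(a) Given an infinite $D\subseteq\omega$ of density zero, arrange that $L(A)=D$.*

*(b) Given $\mathcal B$-positive sets $X_0,X_1,\dots$, arrange that every $A\cap X_n$ is infinite.*

*Proof.* (a) Fix $B\in\mathcal B$. For a random $x\in2^\omega$, the probability that $x{\restriction}m\in B$ is at most $2^{-m}$. By Borel–Cantelli, the set of $x$ with infinitely many initial segments in $B$ is null. Since $|\mathcal B|<\operatorname{cov}(\mathcal N)$, some $x$ avoids all these null sets. Take $A=\{x{\restriction}m:m\in D\}$.

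(b) Each $X_n$ has an infinite subset $Y_n$ almost disjoint from all members of $\mathcal B$. Indeed, if only finitely many of the sets $B\cap X_n$ are infinite, remove them from $X_n$. Otherwise the infinite ones form an infinite almost disjoint family on $X_n$ of size less than $\mathfrak b\le\mathfrak a$, which cannot be maximal.

For $B\in\mathcal B$, let $h_B(n)$ exceed the lengths of all strings in $B\cap Y_n$. Choose $h$ with $h_B\le^*h$ for all $B\in\mathcal B$, and delete from $Y_n$ the strings of length less than $h(n)$. Now each $B\in\mathcal B$ meets only finitely many $Y_n$, so it is almost disjoint from $\bigcup_nY_n$.

Let $n_0,n_1,\dots$ list every natural number infinitely often. Choose $s_j\in Y_{n_j}$ with $|s_{j+1}|>2|s_j|$, and take $A=\{s_j:j\in\omega\}$. ∎

### The family

List, in a single sequence of length $\mathfrak c$, all infinite sets $D\subseteq\omega$ of density zero and all sequences $\langle X_n:n\in\omega\rangle$ of subsets of $T$. Go through the list. At each stage, the family $\mathcal B$ of sets already chosen has size less than $\mathfrak c$. At a set $D$, add a thin set given by (a). At a sequence of $\mathcal B$-positive sets, add a thin set given by (b). At any other sequence, do nothing.

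The resulting family $\mathcal A$ is almost disjoint and consists of thin sets. Moreover,

$$
\text{every infinite set of density zero equals }L(A)\text{ for some }A\in\mathcal A. \tag{1}
$$

In particular, $\mathcal A$ is infinite. Sets that are $\mathcal A$-positive were positive at every stage, so $\mathcal A$ is $\omega$-mad.

### The dominating real

Let $G\subseteq T$ be the generic set added by $\mathbb M_{\mathcal F(\mathcal A)}$. Define

$$
d(k)=\min\{m>0:\ 2^k\text{ divides }m\text{ and }T_m\subseteq G\}.
$$

To see that $d(k)$ exists, take any condition $(a,F)$. The set $T\setminus F$ is almost covered by finitely many thin sets, so $L(T\setminus F)$ has density zero. It therefore omits some positive multiple $m$ of $2^k$, which means that $T_m\subseteq F$. The stronger condition $(a\cup T_m,\{s\in F:|s|>m\})$ forces $T_m\subseteq G$.

Now let $f\in\omega^\omega$ be in the ground model. We may assume $f(k)\ge2^k$ for all $k$. The set

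$$
D=\bigcup_{k\in\omega}\{m\le f(k):2^k\text{ divides }m\}
$$

is infinite. It has density zero because, for each $k$, all but finitely many of its elements are divisible by $2^k$. By (1), $D=L(A)$ for some $A\in\mathcal A$.

Since $G\cap A$ is finite, only finitely many $m\in D$ satisfy $T_m\subseteq G$. As $d(k)\ge2^k$ tends to infinity, $d(k)\notin D$ for all large $k$. But $2^k$ divides $d(k)$, so $d(k)>f(k)$ for all large $k$. Thus $d$ is dominating.

### Cohen-indestructibility

Every $\omega$-mad family is Cohen-indestructible (Malykhin; Kurilić [9, Theorem 4]). We include the standard argument.

Suppose a Cohen condition $p$ forces that $\dot X\subseteq T$ is infinite and almost disjoint from all members of $\mathcal A$. For each of the countably many $q\le p$, let

$$
X_q=\{s\in T:\text{some }r\le q\text{ forces }s\in\dot X\}.
$$

Since $q$ forces $\dot X\subseteq X_q$, the set $X_q$ is $\mathcal A$-positive. Choose $A\in\mathcal A$ having infinite intersection with every $X_q$. There are $q\le p$ and a finite set $e$ such that $q$ forces $\dot X\cap A\subseteq e$. Then $X_q\cap A\subseteq e$, a contradiction.

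This proves Theorem A. ∎

## 3. The companion theorem in the Laver model

Aurichi and Zdomskyy also showed that, in the Laver model, $\mathbb M_{\mathcal F(\mathcal A)}$ adds no dominating real when $\mathcal A$ is $\omega$-mad [1, Theorem 1.2]. Since $\mathfrak b=\mathfrak c=\omega_2$ there, the assumption on $\operatorname{cov}(\mathcal N)$ cannot be dropped from Theorem A. Zdomskyy [10, Theorem 1.3] strengthened their result to Theorem B below, so only the proof is new here.

A space $Z$ is *Hurewicz* if, for any open covers $\mathcal U_0,\mathcal U_1,\dots$, there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that each point of $Z$ lies in $\bigcup\mathcal V_n$ for all large $n$. We identify $\mathcal P(\omega)$ with $2^\omega$ and write $[s]$ for the basic clopen set given by a string $s$.

**Theorem B.** *In the Laver model, $\mathcal F(\mathcal A)$ is Hurewicz for every $\omega$-mad family $\mathcal A$. Consequently, $\mathbb M_{\mathcal F(\mathcal A)}$ preserves all ground-model unbounded families, and so adds no dominating real.*

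The second sentence follows from the first by [5]: a filter is Hurewicz if and only if its Mathias forcing preserves all ground-model unbounded families.

A family of subsets of a countably infinite set $S$ is *$\omega$-splitting* if, for any infinite $Y_0,Y_1,\ldots\subseteq S$, it has a member $H$ such that all the sets $Y_i\cap H$ and $Y_i\setminus H$ are infinite. Besides $\mathfrak b=\omega_2$, we use one classical fact about the Laver model. It comes from the preservation of $\omega$-splitting families by iterated Laver forcing.

**Theorem (Dow [6]).** *In the Laver model, every $\omega$-splitting family has an $\omega$-splitting subfamily of size $\omega_1$.*

*Proof of Theorem B.* Complementation is a homeomorphism, so it suffices to show that $Z=\mathcal I(\mathcal A)$ is Hurewicz. We first check the following property, which in the terminology of [10] says that the complement of $Z$ is countably controlled:

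$$
\text{every countable subset of }2^\omega\setminus Z\text{ lies in a }G_\delta\text{ set disjoint from }Z. \tag{2}
$$

Given positive sets $X_n$, recursively choose $A_i\in\mathcal A$ having infinite intersection with $X_n\setminus\bigcup_{j<i}A_j$ for every $n$. The $A_i$ are distinct, so $\{X:X\cap A_i\text{ is infinite for all }i\}$ is the required $G_\delta$ set.

Now let $\mathcal U_n$ be covers of $Z$ by open subsets of $2^\omega$. Put

$$
K_n=2^\omega\setminus\bigcup\mathcal U_n,
\qquad
S=\{(n,s):[s]\cap K_n\ne\emptyset\}.
$$

If $S$ is empty, compactness gives finite subcovers and we are done. Otherwise $S$ is infinite. Call $H\subseteq S$ *good*, with witness $g\in\omega^\omega$, if for each $z\in Z$ only finitely many $(n,s)\in H$ satisfy both $z\in[s]$ and $|s|\ge g(n)$.

*The good sets form an $\omega$-splitting family.* Let $Y_0,Y_1,\ldots\subseteq S$ be infinite. If the first coordinates in $Y_i$ are bounded, infinitely many of its pairs share a first coordinate $n$. König's lemma then gives $y_i\in K_n$ such that every neighbourhood of $y_i$ contains $[s]$ for infinitely many $(n,s)\in Y_i$. By (2), there are open sets $O_0\supseteq O_1\supseteq\cdots$ containing all these points $y_i$, with $Z\cap\bigcap_jO_j=\emptyset$.

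For all $i$ and $j$, infinitely many $(n,s)\in Y_i$ now satisfy $n\ge j$ or $[s]\subseteq O_j$. So we can choose distinct pairs $(n_j,s_j)\in S$, infinitely many from each $Y_i$, with

$$
n_j\ge j\quad\text{or}\quad[s_j]\subseteq O_j.
$$

Let $H$ be the set of these pairs, and let $g(n)=1+\max_{j\le n}|s_j|$. If $|s_j|\ge g(n_j)$, then $j>n_j$, and hence $[s_j]\subseteq O_j$. Each $z\in Z$ lies in only finitely many $O_j$, so $H$ is good. Some subset of $H$ splits each of the countably many infinite sets $H\cap Y_i$. That subset is good and splits every $Y_i$, as required.

By Dow's theorem, there are $\omega_1$ good sets such that every infinite subset of $S$ has infinite intersection with one of them. Since $\omega_1<\mathfrak b$, some $f$ eventually dominates a witness for each of them. For $z\in Z$, the set $\{(n,z{\restriction}f(n)):n\in\omega\}$ has finite intersection with each of these good sets, and therefore with $S$. Thus, for all large $n$, the point $z$ belongs to

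$$
C_n=\bigcup\{[s]:|s|=f(n),\ [s]\cap K_n=\emptyset\}.
$$

Each $C_n$ is a compact subset of $\bigcup\mathcal U_n$, so it is covered by a finite $\mathcal V_n\subseteq\mathcal U_n$. Hence $Z$ is Hurewicz. ∎

The last clause of [1, Theorem 1.2] follows as well. If $\mathcal A$ is Cohen-indestructible, there is a positive $X$ such that the family $\mathcal A{\restriction}X$ of infinite traces of $\mathcal A$ on $X$ is $\omega$-mad on $X$ [9, Theorem 4]. The filter on $\omega$ generated by $\{F\cap X:F\in\mathcal F(\mathcal A)\}$ is homeomorphic to $\mathcal F(\mathcal A{\restriction}X)\times\mathcal P(\omega\setminus X)$. In the Laver model this is the product of a Hurewicz space and a compact space. It is therefore Hurewicz, and its Mathias forcing adds no dominating real.
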